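\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\n}{\mathbf n}
\newcommand{\D}{\mathbf D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{On the non-existence of the vanishing viscosity limit for a\\
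Cahn-Hilliard-Brinkman model for tumour growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Cahn-Hilliard-Brinkman system for tumour growth with constant mobility in a bounded three-dimensional domain. For positive viscosity it is well-posed in the energy space, and Ebenbeck and Garcke showed that a subsequence of its solutions tends to a solution of a Cahn-Hilliard-Darcy system when the viscosities vanish. We prove that the passage to a subsequence cannot be avoided. For every sequence of viscosities tending to zero there is a dense set of initial data in $H^1$ for which the solutions do not converge. These data are bounded, smooth away from one point and independent of the viscosity, and no external force is used. The limit points form a continuum of Darcy solutions, so viscosity is not a selection principle. The proof rests on an instability of an explicit radial solution, which we establish without numerical computations.
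\end{abstract}

\noindent{\bf AMS-Classification:} 35K35, 35Q92, 35B25, 35B35, 35A02, 76D07

\section{Introduction}
A diffuse interface model for a growing tumour needs a law for the velocity of the tissue. Darcy's law is the classical choice, see \cite{GLSS,JWZ}. Brinkman's law adds a viscous stress and gives a much better theory, in particular uniqueness in three dimensions. It is natural to regard it as a regularisation, and to hope that letting the viscosity tend to zero singles out the relevant solution of the Darcy model. We show that this hope is false.

Let $\Omega\subset\R^3$ be a bounded domain and $T>0$. In $\Omega\times(0,T)$ we study the model of Ebenbeck and Garcke \cite{EG} with unit mobility,
\begin{subequations}\label{CHB}
\begin{align}
\dv\bv&=\Gamma_\bv(\varphi,\sigma),\\
-\dv\mathbf T(\bv,p)+\nu\bv&=(\mu+\chi\sigma)\nabla\varphi,\\
\partial_t\varphi+\dv(\varphi\bv)&=\Delta\mu+\Gamma_\varphi(\varphi,\sigma),\\
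\mu&=\epsilon^{-1}\psi'(\varphi)-\epsilon\Delta\varphi-\chi\sigma,\\
0&=\Delta\sigma-h(\varphi)\sigma.
\end{align}
\end{subequations}
Here $\varphi$ is the phase field, $\mu$ the chemical potential, $\sigma$ the nutrient, $\bv$ the velocity and $p$ the pressure. The stress is $\mathbf T=2\eta\D\bv+(\lambda\dv\bv-p)\mathbf I$, with the symmetric gradient $\D\bv$, the shear viscosity $\eta$ and the bulk viscosity $\lambda$. We impose
\begin{equation}\label{BC}
\partial_\n\varphi=\partial_\n\mu=0,\quad \partial_\n\sigma=K(\sigma_\infty-\sigma),\quad \mathbf T\n=\mathbf 0\quad\text{on }\partial\Omega,\qquad \varphi(0)=\varphi_0 .
\end{equation}
For $\eta=\lambda=0$ this is the Cahn-Hilliard-Darcy system with $p=0$ on $\partial\Omega$. It is proved in \cite{EG} that the solutions for $\eta>0$ are unique and that a subsequence converges to a Darcy solution as $\eta,\lambda\to0$. Our main result is that the whole sequence need not converge. It is related to earlier work as follows.
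\begin{enumerate}[$\bullet$]
\item The limit from Brinkman's to Darcy's law was obtained along subsequences in \cite{BCG} for two-phase flows and in \cite{KS} for multiphase tumour models. Weak solutions of Darcy systems were also constructed directly in \cite{GL,JWZ}. For related systems one knows uniqueness of weak solutions in two dimensions \cite{Gi}, and local strong solutions and weak-strong uniqueness in three dimensions \cite{WZ,GLRS,HWW}. These results do not decide convergence for general finite energy data in three dimensions.
\item Jia and \v Sver\'ak \cite{JS} observed that an unstable self-similar solution leads to non-uniqueness, and we borrow this idea. For the Navier-Stokes equations it was realised with a force in \cite{ABC}, on bounded domains in \cite{ABC2}, and without a force, by a computer-assisted argument, in \cite{HWY}; see also \cite{HQSZ}.
\item Failure of selection is stronger than non-uniqueness, because a regularisation may still choose one among many solutions. It is known for linear transport equations with specially constructed rough velocity fields \cite{CCS,HT}. For the forced two-dimensional Euler equations, different inviscid limits are reached in \cite{ACM} through perturbations of the data which depend on the viscosity. We also excite the instability at the viscous length scale. In our result, however, the equation is nonlinear and unforced, and the datum is fixed.
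\end{enumerate}

There are two main difficulties. The first is to find an unstable solution. At small scales the system reduces to
\begin{equation}\label{model}
\partial_t\varphi+\Delta^2\varphi=\nabla\varphi\cdot\PP_\eta(\Delta\varphi\nabla\varphi)\quad\text{in }\R^3,\qquad \PP_\eta=(1-\eta\Delta)^{-1}\PP,
\end{equation}
where $\PP$ is the Leray projection. The right-hand side vanishes for radial functions, so $a\cos(k\log|x|)$ generates an explicit solution. It consists of concentric layers, which undergo an analogue of the tearing instability of plasma physics \cite{FKR}. Each layer lives only for a limited time, so one must show that the disturbance is handed on to the outer layers with a net gain. For $k\to\infty$ we obtain an averaged system which preserves positivity, and we find an unstable mode of it by an argument with harmonic functions.

The second difficulty is to use the instability with one datum for infinitely many viscosities. A perturbation placed at one scale acts on all smaller scales through the pressure, and the effects of different perturbations accumulate. We therefore tune the amplitude $a$ until the instability is weak. We then construct perturbations which excite the fastest modes when the viscosity matches their scale, but do not excite them in the Darcy equation. These can be superposed.

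\subsection{Notation and preliminaries}
We write $\|\cdot\|_p$ for Lebesgue norms, and $A=-\Delta$ on $\R^3$, or on $\Omega$ with Neumann conditions. Throughout, $\ell=t^{1/4}$, $\varrho=|x|+\ell$ and
\[
\|f\|_{t,s}=\ell^{-3/2}\|(1+\ell^2A)^{s/2}f\|_2,\qquad \|f\|_t=\|f\|_{t,0},\qquad
\langle f\rangle_t=\ell\|\nabla f\|_\infty+\ell^{1/2}\|\Delta f\|_2 .
\]
These quantities are invariant under the scaling $f(x,t)\mapsto f(\rho x,\rho^4t)$. By the Gagliardo-Nirenberg inequalities, with $t\le1$ in the case of $\Omega$,
\begin{equation}\label{sob}
\|f\|_\infty+\ell^{-1/2}\|\nabla f\|_2+\langle f\rangle_t\le C\|f\|_{t,11/4}.
\end{equation}
We use two known results. The commutator of a Riesz transform with a continuous function vanishing at infinity is compact on $L^2$, see \cite{U}. The second is backward uniqueness \cite{BT,Gh}: if $\phi\in L^2(0,T;H^4(\R^3))\cap H^1(0,T;L^2(\R^3))$ satisfies $\|\partial_t\phi+\Delta^2\phi\|_2\le n(t)\|\phi\|_{H^2}$ with $n\in L^2(0,T)$, and $\phi(T)=0$, then $\phi=0$. We also need the following lemma.

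\begin{lemma}\label{quasi}
Let $N_j$ be uniformly bounded operators on complex Hilbert spaces. Assume that $N_j$ has norm at most $\rho$ on a closed subspace of codimension at most $m$, with $\rho,m$ independent of $j$. If $|z_0|>\rho$ and $(N_j-z_0)x_j\to0$ for unit vectors $x_j$, then along a subsequence $N_j$ has eigenvalues converging to $z_0$.
\end{lemma}
\begin{proof}
Let $Q_j$ be the orthogonal projection onto the complement of the subspace, and put $D_j=N_j(1-Q_j)$. On the range of $Q_j$ consider $G_j(z)=Q_j(z-D_j)^{-1}N_j$ for $|z|>\rho$. The functions $\det(1-G_j)$ are holomorphic and locally uniformly bounded, they tend to $1$ at infinity uniformly in $j$, and their zeros are eigenvalues of $N_j$. Since $x_j=(z_0-D_j)^{-1}N_jQ_jx_j+o(1)$, we have $\liminf\|Q_jx_j\|>0$ and $(1-G_j(z_0))Q_jx_j\to0$. Thus $\det(1-G_j(z_0))\to0$, and the theorems of Montel and Hurwitz give the claim.
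\end{proof}

\section{Main results}
\begin{assumptions}\label{ass}\
\begin{enumerate}[({A}1)]
\item The domain $\Omega\subset\R^3$ is bounded and smooth. The constants $\epsilon,\nu,K,T>0$ and $\chi\ge0$ are fixed, and $\sigma_\infty\in L^\infty(0,T;L^2(\partial\Omega))$. The viscosities $\eta>0$, $\lambda\ge0$ are constant.
\item We have $\Gamma_\bv=b_\bv(\varphi)\sigma+f_\bv(\varphi)$ and $\Gamma_\varphi=b_\varphi(\varphi)\sigma+f_\varphi(\varphi)$. The functions $b_\bv,f_\bv,b_\varphi,f_\varphi,h\in C^1(\R)$ are bounded together with their derivatives, and $h\ge0$.
\item We have $\psi=\psi_1+\psi_2\ge0$ with $\psi_i\in C^2(\R)$, where $\psi_2''$ is bounded and $\psi_1''(s)$ is comparable to $1+|s|^{q-2}$ for some $q\in(2,6]$. Moreover $|\psi''(s)-\psi''(s')|\le C(1+|s|^3+|s'|^3)|s-s'|$.
\end{enumerate}
\end{assumptions}
The quartic double-well potential and vanishing source terms are admissible. We start from the following known facts.

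\begin{theorem}[\cite{EG}]\label{EGthm}
Let Assumptions \ref{ass} hold and $\varphi_0\in H^1$. Then \eqref{CHB}, \eqref{BC} has exactly one weak solution with
\begin{gather*}
\varphi\in H^1((H^1)^*)\cap L^\infty(H^1)\cap L^4(H^2)\cap L^2(H^3),\qquad \mu\in L^4(L^2)\cap L^2(H^1),\\
\sigma\in L^4(H^1),\qquad \bv\in L^{8/3}(\mathbf H^1),\qquad p\in L^2(L^2).
\end{gather*}
If $\eta_n,\lambda_n\to0$, a subsequence of the phase fields converges in $C([0,T];L^2)$ to the phase field of a weak solution of the Cahn-Hilliard-Darcy system.
\end{theorem}
The constant $\lambda$ can be absorbed into the pressure, so we denote the phase field by $\varphi_\eta$.

\begin{theorem}[Failure of selection]\label{main}
Let Assumptions \ref{ass} hold and let $\eta_n\to0$ be any sequence of positive numbers. Let $x_0\in\Omega$, $\varphi_*\in H^1$ and $\varepsilon>0$. Then there exist
\[
\varphi_0\in H^1\cap L^\infty\cap C^\infty(\overline\Omega\setminus\{x_0\})\quad\text{with}\quad\|\varphi_0-\varphi_*\|_{H^1}\le\varepsilon,
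\]
constants $c,T_0>0$ and two subsequences $(\eta_n')$, $(\eta_n'')$ of $(\eta_n)$ such that the solutions with initial datum $\varphi_0$ satisfy
\[
\liminf_{n\to\infty}\|\varphi_{\eta_n'}(t)-\varphi_{\eta_n''}(t)\|_{2}\ge c\,t^{21/40}\qquad\text{for all }t\in(0,T_0].
\]
\end{theorem}

\begin{corollary}\label{cor}
For such $\varphi_0$, the limit points of $\varphi_\eta$ in $C([0,T];L^2)$ as $\eta\to0$ form a compact connected set with uncountably many elements. Each of them belongs to a weak solution of the Cahn-Hilliard-Darcy system with initial datum $\varphi_0$.
\end{corollary}

The underlying instability concerns \eqref{model}. For $a\ge0$ and $k\in2\pi\mathbb N$ put
\[
\Phi_0=a\cos(k\log|x|),\qquad \Phi(t)=e^{-t\Delta^2}\Phi_0 .
\]
The biharmonic heat kernel is a Schwartz function, so $|\nabla^j\Phi|\le C_j\varrho^{-j}$. Also $\Phi(ex,e^4t)=\Phi(x,t)$. The linearisation of \eqref{model} at $\Phi$ is
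\begin{equation}\label{lin}
\partial_t\phi+\Delta^2\phi=\cL_\eta\phi,\qquad \cL_\eta=\nabla\Phi\cdot\PP_\eta\cF,\qquad \cF\phi=\Delta\phi\nabla\Phi+\Delta\Phi\nabla\phi .
\end{equation}
We allow $\eta\in[0,\infty]$, with $\PP_\infty=0$. Uniformly in $\eta$,
\begin{equation}\label{Lbound}
\|\cF\phi\|_2\le C\ell^{-3/2}\langle\phi\rangle_t,\qquad \|\cL_\eta\phi\|_2\le C\ell^{-5/2}\langle\phi\rangle_t .
\end{equation}
Hence \eqref{lin} generates an evolution operator $U_\eta(t,s)$, $0<s\le t$, on $L^2(\R^3)$. The period map is $\cM_\eta f=(U_\eta(e^4,1)f)(e\,\cdot)$.

\begin{theorem}[Instability]\label{inst}
There exist $a$ and $k$ such that $\cM_0$ has spectral radius $e^{1/2}$. Its spectrum in $\{|z|>1\}$ consists of finitely many eigenvalues of finite multiplicity.
\end{theorem}

\begin{remark}
Near $x_0$ the datum of Theorem \ref{main} equals $\sqrt\nu\,(\Phi_0+w)(x-x_0)$ with $|w(x)|\le|x|^{2/5}$. The numbers $a,k$ are absolute, so these values lie in the physical range $(-1,1)$ if $\nu$ is small. The theorem makes no statement about smooth data, for which the question is tied to the regularity problem for the Darcy system.
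\end{remark}

\section{Instability of the radial solution}
In this section we prove Theorem \ref{inst}. The operator $\cF(t)\colon H^3\to L^2$ is compact since its coefficients decay, and $\PP_\eta$ is strongly continuous in $\eta\in[0,\infty]$. Thus $\cL_\eta(t)\colon H^3\to L^2$ is compact and norm continuous in $(a,\eta)$. By Duhamel's formula, $\cM_\eta$ is norm continuous in $(a,\eta)$ and differs by a compact operator from $\cM_\infty$, which has norm $e^{-3/2}$ and equals $\cM_0$ if $a=0$. Therefore the spectrum outside $\{|z|\le e^{-3/2}\}$ is discrete, and the maximum of $e^{-3/2}$ and the spectral radius is continuous in $a$. By the intermediate value theorem, \emph{it suffices to find $a,k$ for which $\cM_0$ has spectral radius at least $e^2$.}

\subsection{Reduction to a scalar problem}
Write $r=|x|$ and $\nabla\Phi=b_3(r,t)x$. Regarded as a radial function on $\R^5$, $b_3$ solves the biharmonic heat equation, and $\nabla\Delta\Phi=(\Delta_5b_3)x$. Let $\phi$ be a radial function times a fixed spherical harmonic $Y_2$ of degree two. Then $\PP\cF\phi=\PP(fx)$ with $f=b_3\Delta\phi-\phi\Delta_5b_3$, and
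\[
-\Delta\big(x\cdot\PP(fx)\big)=x\cdot\operatorname{curl}\operatorname{curl}(fx)=6f .
\]
Let $\omega=x_1/r$ on $\R^5$. The map $\beta(r)\omega\mapsto r\beta(r)Y_2$ from $L^2(\R^5)$ to $L^2(\R^3)$ is a multiple of an isometry and intertwines the two Laplacians. Put $\delta=1/k$, $\Lambda=6a^2\delta^2$, $b=-\sqrt6\,\delta^2b_3$, and measure time in units of $\delta^4$. Then \eqref{lin} with $\eta=0$ becomes
\begin{equation}\label{five}
\partial_t\beta+\delta^4\Delta^2\beta=-bv,\qquad \nabla v=-\Pi(\beta\nabla b-b\nabla\beta)\qquad\text{in }\R^5 .
\end{equation}
Here $\Pi$ is the $L^2$-projection onto gradients, and $\beta$ and $v\in\dot H^1$ are radial functions times $\omega$. With
\[
\theta=\delta^{-1}\log r,\qquad s=t/r^4,\qquad B=\sqrt\Lambda\,e^{-s},
\]
the coefficient is $b=e^{-t\delta^4\Delta^2}(\sqrt\Lambda\,r^{-2}\sin\theta)$. We will fix a large $\Lambda$ and let $\delta\to0$.

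\begin{lemma}\label{blem}
Let $D=\delta t^{1/4}\nabla$ and $\Theta=t^{1/2}(r^2+\delta^2t^{1/2})/(t+r^4)$. For all $j\ge0$ we have $|D^jb|\le C_jt^{-1/2}\Theta$, with $C_j$ independent of $\delta\le1$. Moreover $D^j(b-r^{-2}B\sin\theta)\to0$ locally uniformly in $\{r>0,\,t>0\}$ as $\delta\to0$.
\end{lemma}
\begin{proof}
Up to a phase, scaling reduces the claims to $t=1$ and the function $\int\mathcal K(y)|x-\delta y|^{-2+ik}\dd y$, where $\hat{\mathcal K}(\xi)=e^{-|\xi|^4}$. The derivatives $D$ fall on $\mathcal K$, which gives the bound $Cr^{-2}$ for $r\ge1$. For $r\le1$ we use $r^{-2+ik}=c\,\delta^4\Delta^2r^{2+ik}$ with $|c|\le1$. Moving $\delta^4\Delta^2$ onto $\mathcal K$ gives the bound $C(r^2+\delta^2)$. Finally, $k\log|x-\delta y|=\theta-y\cdot x/r^2+O(\delta|y|^2)$ and $\hat{\mathcal K}(x/r^2)=e^{-1/r^4}$. The convergence now follows from the rapid decay of $\mathcal K$.
\end{proof}

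\subsection{A-priori-estimates}
Estimates which are uniform in $\delta$ require us to separate the displacement of the layers from the rest. We write $\beta=db+\delta Z$, where $d\in\dot H^1$ solves $\partial_td+\delta^4\Delta^2d=-v$. For $V=\nabla d$ and $Y=t^{1/4}Z$, equation \eqref{five} follows from the closed system
\begin{equation}\label{ext}
\begin{aligned}
t\partial_tV+|D|^4V&=\Pi F_1,& F_1&=-tb^2V+t^{1/2}(YDb-bDY),\\
t\partial_tY+|D|^4Y&=\tfrac14Y+F_2,& F_2&=-t^{5/4}\delta^3\big(\Delta^2(db)-b\Delta^2d-d\Delta^2b\big).
\end{aligned}
\end{equation}
The function $F_2$ is a sum of terms $t^{1/2}D^iV\cdot D^{3-i}b$ with $i\le2$. Hence $\mathsf z=(V,Y)$ satisfies $|F_1|+|F_2|\le C\Theta\sum_{i\le2}|D^i\mathsf z|$. As $\Theta$ is bounded, testing with $\mathsf z$ gives
\begin{equation}\label{energy}
t\frac{\mathrm d}{\mathrm dt}\|\mathsf z\|_2^2+\|D^2\mathsf z\|_2^2\le C\|\mathsf z\|_2^2 ,
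\end{equation}
and the corresponding estimate with additional forces in $L^2$. We equip the space of the functions $\beta$ with the Hilbert norm
\[
\tn\beta^2=\min\big\{\|\nabla d\|_2^2+\|Z\|_2^2:\ \beta=d\,b(\cdot,1)+\delta Z\big\}.
\]
For fixed $\delta$ it is equivalent to the $L^2$-norm, since $\dot H^1\subset L^{10/3}$ and $b(\cdot,1)\in L^5$. For $\rho\in e^{\mathbb N}$ let $\mathcal N_\delta$ map $\beta(\cdot,1)$ to $\rho^2\beta(\rho\,\cdot,\rho^4)$. If \eqref{ext} is started from the minimising pair, which depends linearly on $\beta$, then by scaling
\begin{equation}\label{Nz}
\|\mathsf z(1)\|_2=\tn\beta,\qquad \tn{\mathcal N_\delta\beta}\le\rho^{-3/2}\|\mathsf z(\rho^4)\|_2 .
\end{equation}

\begin{lemma}\label{LY}
There are $\rho\in e^{\mathbb N}$ and $m,C$ such that, for small $\delta$, the operator $\mathcal N_\delta$ has norm at most $C$, and norm at most $\rho$ on a closed subspace of codimension at most $m$.
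\end{lemma}
\begin{proof}
The first bound follows from \eqref{energy}. For the second we use the weight $\vartheta=\exp(-Mt/(t+r^4))$. It satisfies
\[
e^{-M}\le\vartheta\le1,\qquad |D^j\vartheta|\le C_{M,j}\delta^j,\qquad t\partial_t\vartheta\le-M\big(\tfrac12\Theta^2-\delta^4\big)\vartheta .
\]
We test \eqref{ext} with $\vartheta\mathsf z$. Since $\Pi V=V$, we have $(\vartheta V,\Pi F_1)=(\vartheta V,F_1)+([\Pi,\vartheta]V,F_1)$. By interpolation and Young's inequality, the terms with $\vartheta F_i$ are bounded by
\[
\tfrac1{16}\int\vartheta\big(|\mathsf z|^2+|D^2\mathsf z|^2\big)+C\int\vartheta\Theta^2|\mathsf z|^2,
\]
with $C$ independent of $M$, up to terms containing derivatives of $\vartheta$. We fix $M$ so large that $t\partial_t\vartheta$ absorbs the last integral. The terms with derivatives of $\vartheta$ are absorbed for small $\delta$. This gives
\[
t\frac{\mathrm d}{\mathrm dt}\int\vartheta|\mathsf z|^2\le\int\vartheta|\mathsf z|^2+C\|[\Pi,\vartheta]V\|_2^2 .
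\]
Fix $\rho\ge2e^M$. Then
\[
\|\mathsf z(\rho^4)\|_2^2\le e^M\rho^4\|\mathsf z(1)\|_2^2+C\int_1^{\rho^4}\|[\Pi,\vartheta]V\|_2^2\dd t .
\]
The operators $[\Pi,\vartheta(t)]$ are compact, norm continuous in $t$ and independent of $\delta$. So there is a finite rank orthogonal projection $\pi$ onto test functions for which $\|[\Pi,\vartheta(t)](1-\pi)\|$ is as small as we wish on $[1,\rho^4]$. By \eqref{ext} and \eqref{energy}, $\|\pi V(t)-\pi V(t')\|_2\le C_\pi|t-t'|^{1/2}\|\mathsf z(1)\|_2$. We impose $\pi V=0$ on a sufficiently fine finite grid of times. The number of these linear conditions does not depend on $\delta$, and they imply $\|\mathsf z(\rho^4)\|_2^2\le2e^M\rho^4\|\mathsf z(1)\|_2^2$. The claim follows from \eqref{Nz}.
\end{proof}

\subsection{The averaged system}
Self-similar solutions of the limit $\delta\to0$ are described by functions $u,g$ and $y=(y_0,y_1,y_3,y_5,\dots)$ of $s>0$, as we verify in Section \ref{limit}. From now on, sums over $n$ run over odd positive integers. Let $\re z\ge2$, $\alpha=4z-4$ and
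\[
\tau=y_0-\frac{y_1}2+2\sum_{n\ge3}\frac{y_n}{n^2-1},\qquad f_n=\frac{y_{n+2}-y_n}{(n+1)^2}.
\]
The system reads
\begin{subequations}\label{ode}
\begin{gather}
4su'=\alpha u+y_1,\qquad 4sg'=(\alpha-1)g+4u'+2B^2u,\label{ode1}\\
y_0'=2\sum_n(n^2+1)y_n,\qquad y_1'=B^2\tau+g,\label{ode2}\\
y_n'=-(n^4-1)y_n+\tfrac14B^2(n^2-1)(f_n-f_{n-2})\qquad(n\ge3).\label{ode3}
\end{gather}
\end{subequations}
We abbreviate \eqref{ode2}, \eqref{ode3} by $y'=\mathcal A(s)y+g\mathbf e_1$. All off-diagonal entries of $\mathcal A$ are non-negative. Summation by parts gives
\begin{equation}\label{sum}
\sum_n(\mathcal Ay)_n=B^2y_0-\sum_n(n^4-1)y_n .
\end{equation}

\begin{proposition}\label{mode}
For large $\Lambda$ there are $z$ with $\re z\ge2$ and a smooth solution of \eqref{ode}, with $y_n$ decaying exponentially in $n$, which has the following properties.
\begin{enumerate}[(i)]
\item As $s\to0$, $s^{-z}u\to1$ and $\|y\|_{\ell^1}+s|u'|+s|g|=O(s^{\re z})$.
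\item As $s\to\infty$, $|u|+|y_1|+s|u'|+s|g|=O(s^{\re z-5/4})$, and $B\|y\|_{\ell^1}$ decays exponentially.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1 (Solutions satisfying (i)).} The functions $\tilde u=s^{-z}u$, $\tilde g=s^{1-z}g/z$, $\tilde y=s^{-z}y$ solve
\begin{equation}\label{tilde}
s\tilde u'=-\tilde u+\frac{\tilde y_1}4,\qquad
s\tilde g'=-\frac{\tilde g}4+\frac{(\alpha+2sB^2)\tilde u+\tilde y_1}{4z},\qquad
s\tilde y'=(s\mathcal A-z)\tilde y+z\tilde g\mathbf e_1 .
\end{equation}
At $s=0$ the matrix for $(\tilde u,\tilde g,\tilde y_1)$ has the eigenvalues $0,-5/4,-z$ and the null vector $(1,4,4)$. Its exponential is bounded by $C|z|^2$ for positive times. The other components are damped by $-z$, and for $n\ge3$ also by $-s(n^4-1)$. All remaining terms are $s$ times an operator of norm $C_\kappa\Lambda$ on the space $\ell^1$ with weight $\kappa^n$, for any $\kappa>1$.

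Picard iteration from $s=0$ therefore gives a unique global solution tending to $(1,4,4\mathbf e_1)$. It is smooth in $s$ and holomorphic in $z$. For $|z|\le\Lambda$ it differs from its limit by $O(\Lambda^{-1})$ at $s_0=\Lambda^{-4}$. For real $z$ all off-diagonal coefficients in \eqref{tilde} are non-negative, and hence so is the solution.

By \eqref{ode}, the functions $H=u'+g$ and $\bar H=4u'-g$ satisfy
\begin{equation}\label{H}
4sH'=\alpha H+B^2(\tau+2u),\qquad 4s\bar H'=(\alpha-5)\bar H+B^2(4\tau-2u).
\end{equation}
We define
\[
E(z)=\lim_{s\to\infty}s^{1-z}H(s)=5z+\frac14\int_0^\infty s^{-z}B^2(\tau+2u)\dd s .
\]
Step 2 shows that $u$ and $\sum_n|y_n|+B^{2/3}|y_0|$ grow at most polynomially, locally uniformly in $z$. So $E$ is holomorphic. If $E(z)=0$, then $H$ decays exponentially and $\bar H=O(s^{\re z-9/4})$ by \eqref{H}, which gives (ii). It remains to find a zero of $E$.

\emph{Step 2 (Upper bound).} Let $L=\sum_n|\tilde y_n|+B^{2/3}|\tilde y_0|$ and $\varkappa=B^{4/3}+4B^{2/3}$. We use the signs of the entries of $\mathcal A$, the identity \eqref{sum}, the monotonicity of $B$ and the inequality $2B^{2/3}(n^2+1)-(n^4-1)\le\varkappa$. They give
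\[
sL'\le(s\varkappa-\re z)L+|z||\tilde g| .
\]
For $I=L+\Lambda^{1/3}(|\tilde u|+|\tilde g|)$ we conclude from \eqref{tilde} that $sI'\le C(z,\Lambda)I$, which is the polynomial bound. More precisely, if $\Lambda^{-2/3}z$ lies in a compact subset of the open right half-plane, then
\[
sI'\le\big[(s\varkappa-\re z)_++C\Lambda^{1/3}\big]I .
\]
We integrate from $s_0$ and use $B^2|s^{-z}(\tau+2u)|\le C\Lambda e^{-s}I$ to obtain
\begin{equation}\label{upper}
\log|E(z)|\le\int_0^\infty\Big(\varkappa-\frac{\re z}s\Big)_+\dd s+C\Lambda^{1/3}\log\Lambda .
\end{equation}
Note that $\int_0^\infty\varkappa\dd s+\sup_ss\varkappa\le C_1\Lambda^{2/3}$ with an absolute constant $C_1$.

\emph{Step 3 (Lower bounds).} Let $z\in[2,\Lambda]$ be real, so that $u,g,y\ge0$. By \eqref{ode1}, $u'\ge u/s$, and $s^{1-z}u$ and $s^{5/4-z}g$ are non-decreasing. Comparison with $s_0$ shows that $g(s)\ge\Lambda^{-1}s^{z-5/4}$ for $s\ge1$. Moreover $\tau\ge-y_1/2\ge-2sH$, so \eqref{H} gives $(\log(s^{1-z}H))'\ge-B^2/2$. With $S=\log\Lambda$ we get $E(z)\ge e^{-1}S^{1-z}H(S)$. Using first $H\ge g$ and then $H\ge u/s$, we find
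\begin{equation}\label{lower1}
E(z)\ge\Lambda^{-2},\qquad E(z)\ge\frac{2^{1-z}u(2)}{eS}\ge\frac{2^{1-z}}{8eS}\int_1^2y_1\dd s .
\end{equation}
To bound $y_1$ on $[1,2]$, where $B^2$ is comparable to $\Lambda$, we construct a subsolution. Let $N=\lfloor c_0\Lambda^{1/6}\rfloor$ and
\[
\hat y_0=C_0/N,\qquad \hat y_n=\big(1-(n^2-1)/N^2\big)_+ .
\]
We claim that $\mathcal A\hat y\ge cN^4\hat y$ if $c_0$ is small and $C_0$ is large.
\begin{enumerate}[$\bullet$]
\item Let $n\ge3$. If $\hat y_n=0$, the claim is clear. Otherwise $(\mathcal A\hat y)_n\ge2B^2N^{-2}-n^4\hat y_n\ge N^4$, because without the positive part the second term in \eqref{ode3} equals $2B^2N^{-2}$.
\item Since $\sum_{n\ge3}(n^2-1)^{-1}=1/4$, the value of $\tau$ at $\hat y$ is $\hat y_0-2\sum_{n\ge3}\min\{N^{-2},(n^2-1)^{-1}\}\ge1/N$. Hence $(\mathcal A\hat y)_1\ge B^2/N\ge N^4$.
\item Finally, $(\mathcal A\hat y)_0\ge cN^3$.
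\end{enumerate}
For $n\le2N$ the diagonal entries of $\mathcal A$ are at least $-C\Lambda$, and the coefficient of $y_{n-2}$ in \eqref{ode3} is at least $c\Lambda$. Also $y_0'\ge4y_1$ and $g\ge\Lambda^{-1}$. Passing from one component to the next on $2N$ successive intervals of length $1/\Lambda$, we get $y\ge\Lambda^{-3}e^{-CN}\hat y$ at $s=1+2N/\Lambda$. By comparison, $y_1\ge e^{cN^4}$ on $[3/2,2]$. With \eqref{lower1} we obtain an absolute constant $c_1>0$ such that
\begin{equation}\label{lower2}
\log E(z)\ge c_1\Lambda^{2/3}-z\log2 .
\end{equation}

\emph{Step 4 (Existence of a zero).} Suppose that $E$ has no zero with $\re z\ge2$ along a sequence $\Lambda\to\infty$. Then the functions $\zeta\mapsto\Lambda^{-2/3}\log|E(\Lambda^{2/3}\zeta)|$ are harmonic on $\{\re\zeta>c_1/2\}$. They are locally uniformly bounded above by \eqref{upper}, and bounded below on the real axis by \eqref{lower1}. By Harnack's inequality a subsequence converges to a harmonic function. The limit vanishes for real $\zeta\ge C_1$, by \eqref{upper} and \eqref{lower1}. Being real analytic, it vanishes for all real $\zeta>c_1/2$. This contradicts \eqref{lower2} at $\zeta=c_1$.
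\end{proof}

\subsection{Passing to the limit}\label{limit}
Fix $\Lambda$ and the solution of Proposition \ref{mode}, and take $\rho$ from Lemma \ref{LY}. Put $X_n=-2y_n/(n^2-1)$ for $n\ge3$ and $X_1=y_0-\sum_{n\ge3}X_n$. We define functions of $(r,t,\theta)$ by
\[
d=-r^\alpha u(s),\qquad X=r^{\alpha-1}\sum_nX_n(s)\cos n\theta,\qquad Q=r^{\alpha-1}B^2\sum_nf_n(s)\sin(n+1)\theta .
\]
The first equation in \eqref{ode1} says that $\partial_rd=r^{\alpha-1}y_1$. Comparing Fourier coefficients in \eqref{ode2}, \eqref{ode3}, we find
\begin{align}
r^4\partial_tX-X+\partial_\theta^4X-4\partial_rd\cos\theta+Q\sin\theta&=0,\label{cell1}\\
\partial_\theta Q+B^2\big(X\cos\theta-\partial_\theta X\sin\theta-\partial_rd\sin^2\theta\big)&=r^4\partial_t\partial_rd-r^{\alpha-1}g .\label{cell2}
\end{align}
Since $\Delta\omega=-4r^{-2}\omega$, the second equation in \eqref{ode1} says that
\[
\mathbf J=-r^{\alpha-5}g\,\omega\,\frac xr-\Big(\partial_td+\frac12r^{-4}B^2d\Big)\nabla\omega
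\]
is divergence-free for $r>0$. Let $t\in[1,\rho^4]$. By (i) and (ii), the quantities $\mathbf J$, $d/r$, $\partial_rd$, $\partial_td/r$ and $r^{-1}BX$ are bounded by $C\min\{1,r^{-5}\}\in L^2(\R^5)$. In particular $\Pi\mathbf J=0$.

Let $\xi(s)$ equal $1$ on $[R^{-1},R]$ and vanish outside $[(2R)^{-1},2R]$, with $|s\xi'|+|s^2\xi''|\le C$. With $\theta=\delta^{-1}\log r$ we set
\[
\beta_\delta=\xi\omega\big(db+\delta r^{-1}BX\big),\qquad v_\delta=\omega\big(-\partial_t(\xi d)+\delta\xi r^{-3}Q\big).
\]
Then $\rho^2\beta_\delta(\rho x,\rho^4t)=\rho^\alpha\beta_\delta(x,t)$. By Lemma \ref{blem},
\[
\delta^4[\Delta^2,\xi d\omega]b=-4\delta\,\omega\,\partial_r(\xi d)\,r^{-5}B\cos\theta+o(\delta).
\]
Using this, Lemma \ref{blem}, \eqref{cell1} and \eqref{cell2}, we obtain
\begin{align*}
\delta^{-1}\big(\partial_t\beta_\delta+\delta^4\Delta^2\beta_\delta+bv_\delta\big)&=\mathsf e_1+o(1),\\
\nabla v_\delta+\beta_\delta\nabla b-b\nabla\beta_\delta&=\mathbf J+\tfrac12\xi r^{-4}B^2d\cos2\theta\,\nabla\omega+\mathsf e_2+o(1).
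\end{align*}
Here $o(1)$ tends to zero in $L^2$ as $\delta\to0$ for fixed $R$, uniformly in $t$. The cut-off errors $\mathsf e_i$ are supported where $s\notin(R^{-1},R)$ and are bounded by $C\min\{1,r^{-5}\}$. So they tend to zero in $L^2$ as $R\to\infty$. The field containing $\cos2\theta$ is tangential to spheres. Its divergence has compact support and tends weakly to zero in $L^2$, so its image under $\Pi$ tends to zero.

Now let $R\to\infty$ sufficiently slowly as $\delta\to0$. Then $\beta_\delta$ solves \eqref{five} with an additional term $bf+\delta f'$, where $\|\nabla f\|_2+\|f'\|_2\to0$. Its difference from the exact solution with the same value at $t=1$ is represented by \eqref{ext} with zero data and forces tending to zero. By \eqref{energy},
\[
\tn{(\mathcal N_\delta-\rho^\alpha)\beta_\delta(1)}\to0 .
\]
For $\phi\in C_c^\infty(\R^5\setminus\{0\})$ we have $|\int\beta b\phi|\le C_\phi\tn\beta$ and $\int\beta_\delta b\phi\to\frac12\int d\omega r^{-4}B^2\phi$. Since $d\ne0$, the norms $\tn{\beta_\delta(1)}$ stay away from zero.

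As $\re\alpha\ge4$, Lemmas \ref{quasi} and \ref{LY} give $\delta$ for which $\mathcal N_\delta$ has an eigenvalue $z_1$ with $|z_1|\ge\rho^3$. The corresponding solution of \eqref{lin} satisfies $\phi(\rho x,\rho^4t)=\rho^{-1}z_1\phi(x,t)$. Thus $\cM_0^{\log\rho}$ has an eigenvalue of modulus at least $\rho^2$. This proves Theorem \ref{inst}. \qed

\section{Construction of the initial datum}
From now on $a,k$ are as in Theorem \ref{inst}. In this section we prove the failure of selection for the linear equation \eqref{lin}.

\subsection{Estimates for the linearised problem}
Let $P$ be the spectral projection of $\cM_0$ for the circle $|z|=e^{1/2}$. It is real and has finite rank. Choose
\[
\tfrac25<\gamma_0<\gamma<\gamma'<\tfrac12
\]
such that the rest of the spectrum lies in $\{|z|<e^{\gamma_0}\}$. We take an equivalent norm $|f|=\max\{|Pf|,|f-Pf|\}$ on $L^2$ adapted to this splitting, and the open cone $\mathcal C=\{|f-Pf|<|Pf|\}$. By norm continuity there is $\eta_0>0$ such that for $\eta\le\eta_0$
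\begin{equation}\label{cone}
|\cM_\eta|\le e^{3/5},\qquad \cM_\eta\mathcal C\subset\mathcal C,\qquad |\cM_\eta f|\ge e^{\gamma'}|f|\quad\text{for }f\in\mathcal C .
\end{equation}
After rescaling, the evolution from $t=e^{4j}$ to $t=e^{4j+4}$ is $\cM_{\eta e^{-2j}}$. This operator is an $L^2$-contraction if $\eta e^{-2j}$ is large, and it satisfies \eqref{cone} if $\eta e^{-2j}\le\eta_0$. The number of remaining indices $j$ is bounded. Together with parabolic smoothing this gives, uniformly in $\eta\ge0$ and $0<s<t$,
\begin{equation}\label{growth}
\|U_\eta(t,s)f\|_t+\Big(\frac{t-s}t\Big)^{3/4}\|U_\eta(t,s)f\|_{t,3}\le C\Big(\frac{t^{1/4}}{s^{1/4}}\Big)^{3/5}\|f\|_s .
\end{equation}

\begin{lemma}\label{dense}
For $0<\eta<\infty$, the operators $U_\eta(t,s)$ extend to $s=0$ and are bounded on $L^2$, locally uniformly for $0\le s\le t<\infty$. The operator $U_\eta(t,0)$ has dense range.
\end{lemma}
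\begin{proof}
The adjoint is $\cL_\eta^*\phi=\Delta(\nabla\Phi\cdot\mathbf u)-\dv(\Delta\Phi\,\mathbf u)$ with $\mathbf u=\PP_\eta(\phi\nabla\Phi)$. Hardy's inequality gives $\|\mathbf u\|_{H^2}\le C_\eta\|\nabla\phi\|_2$. On bounded time intervals we therefore have
\[
\|\cL_\eta^*\phi\|_2\le C\big(\|\nabla^3\Phi\|_2+\|\nabla^2\Phi\|_3+\|\nabla\Phi\|_\infty\big)\|\mathbf u\|_{H^2}\le C_\eta t^{-3/8}\|\phi\|_{H^1}.
\]
Since $t^{-3/8}$ is square integrable, the energy estimate gives the first claim. Backward uniqueness for the adjoint equation shows that $U_\eta(t,0)^*$ is injective.
\end{proof}

For compactly supported $w$, smooth away from the origin, let $[w]=\sum_{j\le4}\sup|x|^{j-\gamma}|\nabla^jw|$ and $w^t=e^{-t\Delta^2}w$. Then $|\nabla^jw^t|\le C[w]\varrho^{\gamma-j}$ for $j\le4$, and so $\langle w^t\rangle_t\le C[w]\ell^\gamma$. The solution of \eqref{lin} with initial datum $w$ is
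\[
S_\eta w(t)=w^t+\cT_\eta w(t),\qquad \cT_\eta w(t)=\int_0^tU_\eta(t,s)\cL_\eta(s)w^s\dd s .
\]
Put $\|\phi\|_*=\sup_{0<t\le1}\ell^{-\gamma}\|\phi(t)\|_t$. For $\eta>0$, Lemma \ref{dense} and \eqref{Lbound} give
\begin{equation}\label{fixed}
\|\cT_\eta w\|_*\le C_\eta[w].
\end{equation}
If $W$ belongs to $\mathcal D=C_c^\infty(\R^3\setminus\{0\})$, then $\|\cF W^t\|_2\le C_W$ and $\|\cL_\eta W^t\|_2\le C_W\ell^{-1}$ for $t\le1$. By \eqref{growth}, $\cT_\eta W$ is then defined also for $\eta=0$, and
\begin{equation}\label{away}
\|\cT_\eta W(t)\|_t\le C_W\ell^{3/2}\qquad(t\le1,\ \eta\ge0).
\end{equation}
By dominated convergence, $\cT_\eta W$ is continuous in $\eta\in[0,\infty)$, both at fixed times and in the norm $\|\cdot\|_*$.

\subsection{Perturbations which act for one viscosity only}
\begin{lemma}\label{seed}
Every positive null sequence has a subsequence $(\eta_n)$ for which there are real $w_n\in\mathcal D$, with supports shrinking to the origin, such that
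\[
[w_n]+\|\cT_0w_n\|_*\to0,\qquad \|\cT_{\eta_n}w_n\|_*\le C,\qquad \liminf_{n\to\infty}\|\cT_{\eta_n}w_n(t)\|_t\ge c\,\ell^{3/5}\quad(0<t\le1).
\]
\end{lemma}
\begin{proof}
\emph{Step 1.} We show that the kernel of $\mathcal J\colon W\mapsto PS_0W(1)$, $W\in\mathcal D$, is dense in $L^2$. Write $W_{(j)}=W(e^j\,\cdot)$. By scaling, $\mathcal JW_{(j)}=\cM_0^j\mathcal JW$. Hence the finite-dimensional range of $\mathcal J$ is invariant under $\cM_0$ and under its inverse. If $\mathcal J^{-1}$ is a linear right inverse on this range, the functions
\[
W-\big(\mathcal J^{-1}\cM_0^{-j}\mathcal JW\big)_{(j)}
\]
lie in the kernel and converge to $W$ in $L^2$ as $j\to\infty$.

\emph{Step 2.} Write $\eta_n=\hat\eta_ne^{-2j_n}$ with $j_n\in\mathbb Z$ and $\hat\eta_n\in[1,e^2]$. We may assume $\hat\eta_n\to\hat\eta$. Fix $j_0$ with $e^{2-2j_0}\le\eta_0$. By Step 1 and Lemma \ref{dense} there is a real $W\in\ker\mathcal J$ such that $S_{\hat\eta}W(e^{j_0}\,\cdot,e^{4j_0})\in\mathcal C$. By continuity the same holds for $\hat\eta_n$ with $n$ large. Let $m_n(t)=\|S_{\hat\eta_n}W(t)\|_t$. From \eqref{cone} and \eqref{growth} we get $m_n(1)\ge c$ and
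\begin{equation}\label{two}
c\,(t/s)^{\gamma'/4}\le m_n(t)/m_n(s)\le C\,(t/s)^{3/20}\qquad(1\le s\le t).
\end{equation}
Define $c_n=1/m_n(e^{4j_n})\le Ce^{-\gamma'j_n}$ and $w_n=c_nW_{(j_n)}$. Then $[w_n]=c_ne^{\gamma j_n}[W]\to0$, and
\[
\|\cT_{\eta_n}w_n(t)\|_t=c_n\|\cT_{\hat\eta_n}W(t')\|_{t'},\qquad t'=e^{4j_n}t .
\]
For $t'\ge1$ this equals $c_nm_n(t')+O(c_n)$. For $t'\le1$ we use \eqref{away}. With \eqref{two}, this proves both claims on $\cT_{\eta_n}w_n$.

Finally, $\mathcal JW=0$ and \eqref{away} give $\|\cT_0W(t)\|_t\le C\min\{\ell^{3/2},\ell^{\gamma_0}\}\le C\ell^\gamma$ for all $t>0$. Hence $\|\cT_0w_n\|_*\le Cc_ne^{\gamma j_n}\to0$.
\end{proof}

\begin{proposition}\label{linear}
Every positive null sequence has a subsequence $(\eta_n)$ for which there is a real function $w$, smooth away from the origin and supported in the unit ball, with $[w]\le1$ and the following property. The functions $\phi_n=\cT_{\eta_n}w$ satisfy, for $0<t\le1$,
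\begin{equation}\label{gap}
\|\phi_n(t)\|_{t,3}\le C\ell^\gamma,\qquad \liminf_{n\to\infty}\|\phi_{2n}(t)-\phi_{2n+1}(t)\|_t\ge c\,\ell^{3/5}.
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{seed}, \eqref{fixed} and the continuity of $\cT_\eta w_m$ at $\eta=0$, we can extract inductively a further subsequence, with supports in the unit ball, such that for all $m<n$
\[
[w_n]+\|\cT_0w_n\|_*\le2^{-n},\qquad \|\cT_{\eta_m}w_n\|_*\le2^{-n},\qquad \|(\cT_{\eta_n}-\cT_0)w_m\|_*\le2^{-n}.
\]
Let $w$ be the sum of the $w_m$ with even $m$, and let $\phi_\infty$ be the sum of the corresponding $\cT_0w_m$. In the norm $\|\cdot\|_*$ we have
\[
\phi_{2n}=\phi_\infty+\cT_{\eta_{2n}}w_{2n}+o(1),\qquad \phi_{2n+1}=\phi_\infty+o(1).
\]
This proves the lower bound, and it shows $\|\phi_n\|_*\le C$. The bound for $\|\phi_n\|_{t,3}$ follows from \eqref{Lbound}, \eqref{growth} and Duhamel's formula on $(t/2,t)$.
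\end{proof}

\section{The singular limit of vanishing viscosities}
We now prove Theorem \ref{main}. We may assume $x_0=0$ and $\eta_n\le1$. We may also assume $\epsilon=\nu=1$: multiplying $t$ by $\epsilon$, and dividing $\varphi$ by $\sqrt\nu$ and $\eta$ by $\nu$, changes only the lower order terms. By density, let $\varphi_*$ be a finite sum of Neumann eigenfunctions.

Take $w$ and $(\eta_n)$ from Proposition \ref{linear}. Let $\zeta$ be a standard cut-off function which equals $1$ on $B_{r_0}$ and is supported in $B_{2r_0}\Subset\Omega$. We set
\[
\varphi_0=\zeta(\Phi_0+w)+(1-\zeta)\varphi_* .
\]
Since $|\nabla(\Phi_0+w)|\le C/|x|$, we have $\|\varphi_0-\varphi_*\|_{H^1}\le Cr_0^{1/2}\le\varepsilon$ for small $r_0$. In what follows $\eta=\eta_n$ and $t\le1$. Constants do not depend on $n$ unless this is indicated.

\subsection{Estimating the velocity}
The velocity for a force $F$ and a prescribed divergence $\Gamma$ is the field $\bv\in\mathbf H^1(\Omega)$ with $\dv\bv=\Gamma$ and
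\[
\int_\Omega2\eta\D\bv:\D\bz+\bv\cdot\bz=\int_\Omega F\cdot\bz\qquad\text{for all solenoidal }\bz\in\mathbf H^1(\Omega).
\]
We write $\bv=\PP^\Omega_\eta F+\mathbb Q_\eta\Gamma$. As in \cite{EG}, we test with $\bv-\mathbf u$, where $\dv\mathbf u=\Gamma$ and $\|\mathbf u\|_{H^1}\le C\|\Gamma\|_2$. This shows that $\PP^\Omega_\eta$ and $\mathbb Q_\eta$ are bounded on $L^2$, uniformly in $\eta\le1$. Also $\PP^\Omega_\eta\nabla q=0$ for $q\in H^1_0$. Since $\Delta\Phi\nabla\Phi=\nabla q$ with $q$ and $\nabla q$ bounded away from the origin, subtracting $\nabla(\zeta q)$ gives
\begin{equation}\label{rad}
\|\PP^\Omega_\eta(\Delta\Phi\nabla\Phi)\|_2\le C .
\end{equation}
Let $\cL^\Omega_\eta=\nabla\Phi\cdot\PP^\Omega_\eta\cF$. It satisfies \eqref{Lbound} as well.

\begin{lemma}\label{loc}
For a function $f$ on $\R^3$ put
\[
\mathcal Ef=(\partial_t+A^2-\cL_\eta^\Omega)(\zeta f)-\zeta(\partial_t+\Delta^2-\cL_\eta)f .
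\]
Then $\|\mathcal Ef\|_{L^2(\Omega)}\le C\ell^{-3/2}\|f\|_{t,3}$ and $\|\mathcal Ew^t\|_{L^2(\Omega)}\le C\ell^{-3/2}$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{compare}
\|\PP^\Omega_\eta F-\PP_\eta F\|_{L^2(\Omega)}\le C\|\min\{|x|,1\}F\|_2 .
\end{equation}
Both operators are bounded, so we may assume that $F$ is supported in $B_{r_0}$. Let $\mathbf V=\PP_\eta F$, with pressure $q$ and stress $\mathbf S=2\eta\D\mathbf V-q\mathbf I$. The symbols of $\PP_\eta$ satisfy Mikhlin's conditions of all orders uniformly in $\eta$. Hence $\mathbf V$, $q$ and their derivatives are bounded by $C\|F\|_1\le C\||x|F\|_2$ on the support of $1-\zeta'$, where $\zeta'\in C_c^\infty(\Omega)$ equals $1$ on $B_{2r_0}$. The difference $\bz=\mathbf V-\PP^\Omega_\eta F$ is solenoidal, so
\[
\int_\Omega2\eta|\D\bz|^2+|\bz|^2=\int_{\partial\Omega}\mathbf S\n\cdot\bz=\int_\Omega\dv\big((1-\zeta')\mathbf S\big)\cdot\bz+2\eta(1-\zeta')\D\mathbf V:\D\bz .
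\]
Young's inequality gives \eqref{compare}. Now we decompose
\[
\mathcal Ef=[\Delta^2,\zeta]f-\nabla\Phi\cdot\big(\PP^\Omega_\eta\cF(\zeta f)-\PP_\eta\cF f\big)-(1-\zeta)\nabla\Phi\cdot\PP_\eta\cF f .
\]
By Hardy's inequality, $\||x|\cF f\|_2\le C\|\Delta f\|_2\le C\ell^{-1/2}\langle f\rangle_t$. With \eqref{compare} and \eqref{Lbound} we obtain
\[
\|\mathcal Ef\|_2\le C\big(\|f\|_{H^3(G)}+\ell^{-1}\|f\|_{H^1(G)}+\ell^{-3/2}\langle f\rangle_t\big),\qquad G=\Omega\setminus B_{r_0}.
\]
This implies both claims.
\end{proof}

\subsection{The linearised problem in the bounded domain}
For functions on $\Omega\times(0,T_1]$ we use the norms
\[
\|u\|_{\mathcal X}=\sup_t\ell^{-3/4}\|u(t)\|_{t,11/4},\qquad \|f\|_{\mathcal Y}=\sup_t\ell^{-3/4}\,t\,\|f(t)\|_{t,-1}.
\]
Observe that
\begin{equation}\label{Y}
t\|f\|_{t,-1}\le\ell^{5/2}\|f\|_2,\qquad t\|Af\|_{t,-1}\le\ell^{3/2}\|\nabla f\|_2 .
\end{equation}

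\begin{lemma}\label{inverse}
For small $T_1$, the operator $\partial_t+A^2-\cL^\Omega_\eta$ has a right inverse $\mathcal R\colon\mathcal Y\to\mathcal X$ which is bounded uniformly in $\eta\le1$ and $T_1$.
\end{lemma}
\begin{proof}
Given $f$, we extend $\cL^\Omega_\eta u_1$ by zero and set
\[
u_1(t)=\int_0^te^{-(t-s)A^2}f(s)\dd s,\qquad u_2(t)=\int_0^tU_\eta(t,s)\cL^\Omega_\eta u_1(s)\dd s .
\]
The smoothing factor $(t/(t-s))^{15/16}$ is integrable, so $\|u_1\|_{\mathcal X}\le C\|f\|_{\mathcal Y}$. By \eqref{Lbound}, \eqref{growth} and $3/4>3/5$, we have $\|u_2\|_{t,3}\le C\ell^{3/4}\|f\|_{\mathcal Y}$. Moreover
\[
(\partial_t+A^2-\cL^\Omega_\eta)(u_1+\zeta u_2)=f-(1-\zeta)\cL^\Omega_\eta u_1+\mathcal Eu_2 .
\]
By \eqref{Lbound}, Lemma \ref{loc} and \eqref{Y}, the last two terms have norm at most $CT_1^{1/4}\|f\|_{\mathcal Y}$ in $\mathcal Y$. A Neumann series completes the proof.
\end{proof}

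\subsection{Proof of the main results}
\paragraph{Step 1:} Eliminating $\sigma$, $\mu$, $\bv$ and $p$, we write \eqref{CHB}, \eqref{BC} as
\begin{equation}\label{full}
\partial_t\varphi+A^2\varphi=\nabla\varphi\cdot\PP^\Omega_\eta(\Delta\varphi\nabla\varphi)+\mathcal B(\varphi).
\end{equation}
Here, with $A$ acting from $H^1$ to $(H^1)^*$,
\[
\mathcal B(\varphi)=-A\big(\psi'(\varphi)-\chi\sigma\big)-\nabla\varphi\cdot\big(\PP^\Omega_\eta(\psi'(\varphi)\nabla\varphi)+\mathbb Q_\eta\Gamma_\bv\big)-\varphi\Gamma_\bv+\Gamma_\varphi .
\]
The nutrient is bounded in $H^1$, and it depends Lipschitz continuously on $\varphi\in L^\infty$. We look for a solution of the form $\varphi=\bar\varphi+u$, where
\[
\bar\varphi=\zeta(\Phi+w^t+\phi_n)+(1-\zeta)\varphi_*,\qquad \|u\|_{\mathcal X}\le1 .
\]
By \eqref{sob} and \eqref{gap}, any such $\varphi$ is bounded in $L^\infty\cap H^1$ and satisfies $\langle\varphi-\Phi\rangle_t\le C\ell^\gamma$. With \eqref{Y} we get, for two such functions,
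\begin{equation}\label{B}
t\|\mathcal B(\varphi)\|_{t,-1}\le C\ell^{3/2},\qquad t\|\mathcal B(\varphi)-\mathcal B(\varphi')\|_{t,-1}\le C\ell^{3/2}\|u-u'\|_{t,11/4}.
\end{equation}

\paragraph{Step 2:} Expanding the cubic term around $\Phi$, equation \eqref{full} becomes
\begin{equation}\label{ueq}
(\partial_t+A^2-\cL^\Omega_\eta)u=f_0+\nabla\varphi\cdot\PP^\Omega_\eta(\Delta\Phi\nabla\Phi)+\mathcal H(\varphi-\Phi)+\mathcal B(\varphi),
\end{equation}
with
\[
f_0=-(\partial_t+A^2)\bar\varphi+\cL^\Omega_\eta(\bar\varphi-\Phi),\qquad \mathcal H(f)=\nabla f\cdot\PP^\Omega_\eta\cF f+\nabla(\Phi+f)\cdot\PP^\Omega_\eta(\Delta f\nabla f).
\]
The function $w^t+\phi_n$ solves \eqref{lin}, and $(1-\zeta)(\varphi_*-\Phi)$ is smooth and vanishes near the origin. So Lemma \ref{loc} gives $\|f_0\|_2\le C\ell^{-3/2}$. By \eqref{rad}, the second term in \eqref{ueq} is bounded by $C\ell^{-1}$ in $L^2$. For $\langle f\rangle_t,\langle f'\rangle_t\le C\ell^\gamma$ we have
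\[
\|\mathcal H(f)\|_2\le C\ell^{2\gamma-5/2},\qquad \|\mathcal H(f)-\mathcal H(f')\|_2\le C\ell^{\gamma-5/2}\langle f-f'\rangle_t .
\]
Recall that $2\gamma>4/5>3/4$. By \eqref{Y} and \eqref{B}, the right-hand side of \eqref{ueq} maps the unit ball of $\mathcal X$ into $\mathcal Y$, with norm and Lipschitz constant at most $CT_1^{1/80}$. By Lemma \ref{inverse} and Banach's fixed point theorem, \eqref{ueq} has a solution with $\|u\|_{\mathcal X}\le1$ for some $T_1>0$ independent of $n$.

\paragraph{Step 3:} We identify $\varphi=\bar\varphi+u$ with $\varphi_{\eta_n}$; in this step the constants may depend on $n$. The function $\varphi$ attains $\varphi_0$ in $L^2$, it is bounded in $H^1\cap L^\infty$, and $\|\varphi\|_{H^2}\le Ct^{-1/8}$. Korn's inequality and the usual estimate for the pressure give
\[
\|\bv\|_{H^1}+\|p\|_2\le C\big(1+\|\Delta\varphi\|_2\|\nabla\varphi\|_3\big)\le Ct^{-3/16}.
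\]
Hence the right-hand side of \eqref{full} belongs to $L^2((H^1)^*)$. Since $\varphi_0\in H^1$, maximal regularity yields $\varphi\in H^1((H^1)^*)\cap L^2(H^3)$. So the solution lies in the class of Theorem \ref{EGthm}, and $\varphi=\varphi_{\eta_n}$ on $[0,T_1]$.

\paragraph{Step 4:} The function $(1-\zeta)\phi_n$ has zero initial value. By \eqref{Lbound} and \eqref{gap}, its image under $\partial_t+\Delta^2$ is bounded by $C\ell^{-3/2}$ in $L^2(\R^3)$. Thus $\|(1-\zeta)\phi_n\|_t\le C\ell$. Steps 2 and 3 and \eqref{gap} now give
\[
\liminf_{n\to\infty}\|\varphi_{\eta_{2n}}(t)-\varphi_{\eta_{2n+1}}(t)\|_t\ge c\,\ell^{3/5}-C\ell^{3/4}\ge\frac c2\,\ell^{3/5}
\]
for $0<t\le T_0$, if $T_0\le T_1$ is small. As $\ell^{3/2+3/5}=t^{21/40}$, this proves Theorem \ref{main}.

\paragraph{Step 5:} The a-priori-estimates of \cite{EG} and uniqueness show that $\eta\mapsto\varphi_\eta$ is continuous from $(0,1]$ to $C([0,T];L^2)$. By Theorem \ref{EGthm} its image is precompact, and its limit points as $\eta\to0$ belong to Darcy solutions. The set of these limit points is a decreasing intersection of compact connected sets, so it is compact and connected. By Theorem \ref{main} it has more than one element, and hence uncountably many. This proves Corollary \ref{cor}. \qed

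\end{document}
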